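# The Gap to Capacity of Finite Protographs: The Exact Exponent on the Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap to capacity of protograph low-density parity-check (LDPC) codes is studied as a function of the size of the protograph. For every binary erasure channel, the smallest gap attainable with $n$ variable nodes, none of them punctured, is shown to be $n^{-1+o(1)}$. The same law holds when size is measured in edges. The lower bound, of order $1/(n\ln^2 n)$, applies to every binary-input memoryless symmetric channel. The matching upper bound uses periodic protographs whose density evolution has a continuum of fixed points at an almost constant channel parameter. All variable degrees are at least three, so deterministic large-girth lifts have vanishing block-error rate.

## I. Introduction

The performance of long LDPC codes [1] under belief propagation is predicted by density evolution, which assigns a noise threshold to each code ensemble [2]. Most practical ensembles are specified by a protograph [3], a small bipartite graph that is copied and permuted to form the Tanner graph. Its size determines the number of node and edge types that a designer must choose and a decoder must store.

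Pradhan, Thangaraj and Subramanian [4] constructed deterministic large-girth lifts of protographs with provable block-error thresholds. By numerical search, they found rate-1/2 protographs with 8, 16 and 32 variable nodes whose gaps to capacity on the binary erasure channel (BEC) are 0.021, 0.014 and 0.0047. They closed by asking for a theoretical characterization of the gap of finite protographs.

Known capacity theorems do not answer this question. They cover irregular ensembles on the BEC [5], randomized spatially coupled ensembles [6]–[8] and, by a recent result of Mergen described in [9], uncoupled ensembles on all binary-input memoryless symmetric (BMS) channels. In all of these ensembles the type of a neighbor is random, and density evolution averages over it. A protograph has no such averaging, since the type of an edge determines its entire computation tree. Coupled protographs have excellent numerical thresholds [10]. However, their fixed-point curves show small oscillations that persist as the chain grows, and the proof in [6] randomizes the connections to remove them. We know of no earlier theorem giving a rate at which protographs approach capacity.

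This paper determines the exponent of the gap on the BEC. For every erasure probability, the best protograph with $n$ variable nodes has gap $n^{-1+o(1)}$. Equivalently, only $n^{o(1)}$ rows of the base matrix need to be spent beyond the Shannon limit.

The main step is to suppress the oscillations without averaging. We repeat one random base graph periodically along a line and show that the decoding front has only one neutral direction, namely translation. Its fixed points therefore form an analytic curve. By periodicity, the channel parameter takes the same value at many nearby points of this curve, and analyticity then forces it to be almost constant.

Several ingredients come from earlier work. The exponential coupling profile is a spatial form of the logarithmic-scale degree profiles in [9]. The potential function and the comparison with a sliding fixed point follow [6], [7]. The path counting is in the spirit of [11]. The final cascade borrows from Tornado codes [5] and successive cancellation [12]. The lower bound adapts Gallager's entropy argument [1], [13] and parallels a degree bound in [9].

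Section II states the results and proves the lower bound. Section III introduces random periodic protographs, and Section IV analyzes the stability of their decoding fronts. Section V finds their thresholds, Section VI completes the construction, and Section VII concludes.

## II. Protographs and Gap to Capacity

### A. Definitions and results

A protograph is a finite bipartite multigraph of variable nodes and check nodes. No node is punctured, and edge multiplicities are unrestricted. With $n'$ variables and $m$ checks, the design rate is $R=1-m/n'$.

On BEC$(\epsilon)$, let $x_e$ be the probability that the variable-to-check message on edge $e$ is erased. Let $y_e$ be the probability that the check-to-variable message is *not* erased. Density evolution starts from $x\equiv\epsilon$ and iterates the monotone map

$$y_e=\prod_{f\in E_c(e)}(1-x_f),\qquad F_\epsilon(x)_e=\epsilon\prod_{f\in E_v(e)}(1-y_f),\tag{1}$$

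where $E_c(e)$ and $E_v(e)$ are the other edges at the check and at the variable of $e$.

On any BMS channel, density evolution *succeeds* if the bit-error probability of every variable node tends to zero. For a channel of capacity $C$, let $\delta_n$ be the infimum of $C-R$ over protographs with at most $n$ variable nodes on which it succeeds.

**Theorem 1.** *For every BMS channel with $0<C<1$, there is $c>0$ such that $\delta_n\ge c/(n\ln^2n)$ for all large $n$.*

**Theorem 2.** *Let $0<\epsilon<1$. For all large $n$, there is a protograph with at most $n$ variable nodes, each of degree between $3$ and $O(\ln^5n)$, such that every erasure probability in* (1) *tends to zero and*

$$R\ \ge\ 1-\epsilon-\frac{\exp\big((\ln\ln n)^{20}\big)}{n}.$$

*The statement is uniform for $\epsilon$ in compact subsets of $(0,1)$.*

Thus $\delta_n=n^{-1+o(1)}$ on every BEC with $0<\epsilon<1$. The least number of variable nodes needed for gap $\delta$, and also the least number of edges, is $\delta^{-1+o(1)}$.

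### B. Proof of the lower bound

Call $\mathbb E\tanh^2(L/2)$ the *reliability* of a message with log-likelihood ratio $L$. Reliabilities multiply at check nodes and are subadditive at variable nodes. Indeed, two binary symmetric observations of reliabilities $a,b$ combine to give $1-(1-a)(1-b)/(1-ab)\le a+b$, and every BMS channel is a mixture of such channels.

Let $\phi\in(0,1)$ be the reliability of the channel, and let $d_1,\dots,d_m$ be the check degrees. We may assume $m\le n'\le n$, since otherwise $C-R\ge C$. Put $k=\lceil c_1\ln n\rceil$ and $\vartheta=\phi(1+1/k)<1$, with $c_1$ so large that $d\vartheta^{d-1}\le n^{-3}$ for all $d>k$.

Suppose all variable-to-check messages have reliability at most $\vartheta$. Then the reliabilities of all check-to-variable messages sum to at most

$$\sum_i d_i\vartheta^{d_i-1}\le \frac{ek}{\phi}\sum_i\phi^{d_i}+n^{-2}.$$

If $\sum_i\phi^{d_i}\le\phi^2/(2ek^2)$, this is at most $\phi/k$. By induction, no variable ever has reliability above $\vartheta$. Success therefore requires $\sum_i\phi^{d_i}>\phi^2/(2ek^2)$.

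Now take lifts of growing girth and condition on the magnitudes of the channel log-likelihood ratios. The noise has entropy $n'(1-C)$ per copy of the protograph. If density evolution succeeds, the syndrome determines all but $o(1)$ of this entropy. A syndrome bit of degree $d$ has entropy at most $1-\phi^d/(2\ln2)$. Hence

$$n'(C-R)=m-n'(1-C)\ge\frac1{2\ln2}\sum_i\phi^{d_i},$$

which proves Theorem 1. ∎

## III. Random Periodic Protographs

### A. Parameters and construction

Put $\lambda=\lceil\ln\ln n\rceil$ and

$$D=e^{5\lambda},\quad W=\lceil e^{\lambda^{12}}\rceil,\quad N=\lceil e^{\lambda^{19}}\rceil,\quad J=40\lambda^{19},$$
$$r=\lambda^{13},\quad T=\lambda^{15},\quad T_1=\lambda^{17},\quad g=100T.$$

In Sections III–V, $M$ is an integer such that $\alpha=M/N$ lies in a fixed compact subinterval of $(0,1)$. Constants depend only on that interval, and $n$ is large.

The letter $B$ denotes a bound of size $e^{O(\lambda^7)}$ and may change between occurrences. Each term of the list

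$$B,\ \ W,\ \ \alpha^{-r},\ \ D^r,\ \ \alpha^{-T},\ \ D^T,\ \ \alpha^{-T_1},\ \ D^{T_1},\ \ N,\ \ n$$

is smaller than every fixed positive power of the next. A quantity is *negligible* if it is smaller than every fixed power of $1/n$. Unmarked norms are supremum norms and the operator norms they induce.

Let $\mathbb L=\mathbb Z/W$ be the set of multiples of $1/W$. The *base graph* $G$ has $N$ variables and $M$ checks. For each variable $v$, check $c$ and *offset* $\sigma\in\mathbb L$ with $\sigma\le4\lambda$, it has an independent Poisson number of edges $b=(v,c,\sigma)$, with mean

$$\nu(b)=\frac{e^\sigma}{WM}.$$

The total rate between two given nodes is at most $D/N$. We repeatedly use the Mecke formula [14, Ch. 4],

$$\mathbb E\sum_{b\in G}\Phi(b,G)=\sum_b\nu(b)\,\mathbb E\,\Phi(b,G+b),$$

and its iterates for tuples of distinct edges.

Delete every edge lying on a cycle of length at most $g$, and call the result $G^\circ$. The *periodic protograph* $\mathcal P$ has nodes $(v,u)$ and $(c,u)$ at every *position* $u\in\mathbb L$. Each edge $(v,c,\sigma)$ of $G^\circ$ joins $(v,u)$ to $(c,u+\sigma)$ for all $u$. For an edge vector $x$, let $(Sx)_e$ be its value on the translate of $e$ by $+1/W$.

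### B. Tree computation graphs

Locally, $\mathcal P$ is modeled by the following Poisson tree. A variable at $u$ has children at $u+\sigma$ with intensity $e^\sigma/W$. A check at $u$ has children at $u-\sigma$ with intensity $e^\sigma/(\alpha W)$. Define

$$\bar x(u)=\alpha\exp(-e^{-u}),\qquad \bar y(u)=\exp(-e^u).$$

Run (1) up the tree with channel parameter $\alpha$, starting from $X^0=\bar x$. Write $Y^t$ for the check messages computed from $X^t$, and $X^{t+1}$ for the variable messages computed from $Y^t$. Their means evolve by

$$y(u)=\exp\Big(-\frac1{\alpha W}\sum_{\sigma\le4\lambda}e^\sigma x(u-\sigma)\Big),\qquad x(u)=\alpha\exp\Big(-\frac1W\sum_{\sigma\le4\lambda}e^\sigma y(u+\sigma)\Big).\tag{2}$$

Poisson summation and the exponential decay of $\Gamma(k+i\xi)$ give, for every real $u_0$,

$$\frac1W\sum_{u\in u_0+\mathbb L}e^{ku}\exp(-e^u)=1+O(e^{-W}),\qquad k=1,2.\tag{3}$$

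It follows that $(\bar x,\bar y)$ satisfies (2) up to a uniformly negligible error. In the second equation, the omitted terms $\sigma>4\lambda$ are negligible when $u\ge-2\lambda$. When $u<-2\lambda$, both sides are negligible by monotonicity. The first equation is symmetric. Both maps in (2) are $D$-Lipschitz, so for $t\le r+1$ the means of $X^t,Y^t$ differ negligibly from $\bar x,\bar y$.

Consider a downward path from the root. At each node except the last, the children off the path supply *side inputs*, whose iteration numbers are at most $r$ and depend only on depth. The *factor* is $\alpha\prod(1-Y)$ at a variable and $\prod(1-X)$ at a check, with products over the side inputs. The *weight* of the path is the product of its factors. The path is *quiet* if all side inputs at its checks are at most $D^{-2}$.

**Lemma 1.** *Let $q=\lceil\ln n\rceil$, and place the root at any real position. In* (b)–(d) *the root is a variable.*

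(a) *For $t\le2r$, the total weight of paths of length $t$ has $L^q$ norm at most $D^3$.*

(b) *The total weight of quiet paths of length $2r$ has $L^q$ norm at most $\alpha^rD^3$.*

(c) *At the root, $\|X^{r+1}-X^r\|_{L^q}\le\alpha^{r/2}D^2$.*

(d) *Translating the tree by $1/W$ changes $X^r$ at the root by at most $D^3/W$ in $L^q$.*

*Proof.* (a) By the Mecke formula, the factors along one path are independent, with means $\bar x$ or $\bar y$ up to negligible errors. Drop the restriction $\sigma\le4\lambda$ on all edges but the last. The sum over positions then factorizes.

The first node contributes $e^{-u}\bar x(u)$ or $e^u\bar y(u)$, both at most 1. Each later weighted node contributes a sum of the form (3). The last edge contributes a mean degree, which is at most $D/2$. The expected total weight is therefore at most $D$.

For the $q$th moment, add $q$ paths one at a time. Keep each node's factor only for the first path through that node, and remove from it the terms of children used by other paths. This can only increase the product, and it makes the retained factors independent.

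A new path either repeats an earlier one or leaves their union at one of at most $qt$ nodes. In the second case, its first new edge contributes at most $D$, and its continuation contributes at most $D$. The moment is at most $(2qtD^2)^q\le D^{3q}$.

(b) Since $X\le\alpha$, we have $\Pr(X>D^{-2})\ge(\mathbb EX-D^{-2})/\alpha$. A check is therefore quiet with probability at most $(1+O(1/D))\bar y^{1/\alpha}$, up to a negligible error. By (3), a new check that is neither the first nor the last newly weighted node now contributes at most $(1+o(1))\alpha^2\le\alpha$. Each variable factor discarded in the moment calculation is also at most $\alpha$. Thus every one of the $q$ paths gains a factor $\alpha^{r-2}$, which proves (b).

(c) Condition on the tree down to depth $2r$. Then $X^{r+1}$ is a multi-affine function of the independent messages $X^1$ at that depth. Its partial derivatives are path weights $w_\gamma\le\alpha^r$. Its conditional mean differs from $X^r$ by a negligible multiple of the number of leaves, whose $L^q$ norm is $D^{O(r)}$.

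We use [15, Thm. 2] in the following form. If $Z$ is a function of independent variables, and resampling the $i$th changes $Z$ by at most $w_i$, where $w_i$ may depend on the original sample, then

$$\|Z-\mathbb EZ\|_{L^q}\le4\sqrt q\,\Big\|\sum_iw_i^2\Big\|_{L^{q/2}}^{1/2}.$$

Here $\sum w_\gamma^2\le\alpha^r\sum w_\gamma$, so (c) follows from (a).

(d) The derivative with respect to translation is $\sum_\gamma w_\gamma\,\bar x'(u_\gamma)$, where $u_\gamma$ is the position of the leaf. Since $0\le\bar x'\le1$, we may integrate (a). ∎

### C. Good base graphs

On $\mathcal P$, put $F=F_\alpha$ and $X=F^r(\bar x)$, where $\bar x$ is evaluated at the variable end of each edge. Let $Y$ be the check messages computed from $X$.

A *path* is a non-backtracking walk in $\mathcal P$. Its weight is the product of the factors at its interior nodes, with side inputs $X$ or $Y$. A factor depends only on the part of $G^\circ$ within distance $3r$ of its node.

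Call a variable *dead* if $u<-2\lambda$ and a check *dead* if $u>2\lambda$. All other nodes are *live*. We call $G$ *good* if the following hold.

- **(G1)** All offsets are at least $-J/2$. Degrees are at most $D$ in $G$ and at least $e^{3\lambda}$ in $G^\circ$.
- **(G2)** Every ball of radius $3T_1$ in $G$ has cycle rank at most 20.
- **(G3)** $\|F(X)-X\|\le\alpha^{r/3}$ and $\|SX-X\|\le D^4/W$.
- **(G4)** All factors at dead nodes are at most $1/n$, and so are their outgoing messages in iterations $r-1$ and $r$.
- **(G5)** For each directed first edge and each $t\le2r$, paths with $t$ interior nodes have total weight at most $D^4$. If the first edge enters a variable, quiet paths with $2r$ interior nodes have total weight at most $\alpha^rD^4$.

By (G1), a node outside $[-J,J]$ is dead or has only dead neighbors. In particular, (G4) gives $X_e\le1/n$ for variable positions below $-J$, and $X_e\ge\alpha-D/n$ for positions above $J$.

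**Lemma 2.** $\Pr(G\text{ is not good})\le N^{-10}$.

*Proof.* The expected number of offsets below $-J/2$ is $O(N^{-19})$. All degrees in $G$ lie in $[e^{4\lambda}/2,D]$ except with negligible probability. A ball of radius $3T_1$ then has $N^{o(1)}$ nodes. Breadth-first exposure shows that (G2) fails with probability $N^{-20+o(1)}$.

Under (G2), at most $20g$ deleted edges meet any ball of radius $5r$. Indeed, each short cycle that adds a new edge to a union of cycles increases its cycle rank. This proves (G1). It also shows that every quantity in (G3)–(G5) is computed on a tree ball of radius $5r$ in $G-Q$, for some set $Q$ of at most $20g+2$ edges.

A given tree with $D^{O(r)}$ nodes is at most twice as likely to occur as a ball of $G$ as in the Poisson tree. The only gain comes from omitting edges to previously exposed nodes, and it is at most $\exp(D^{O(r)}/N)$. By Lemma 1 and Markov's inequality, a given tree estimate fails with negligible probability. For (G4), use the negligible means at the positions $\mp2\lambda$ and monotonicity in position.

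The Mecke formula accounts for all choices of $Q$ at a cost of $(ND)^{O(g)}=n^{o(1)}$. A union bound now covers all roots and all positions in $[-J,J]$. Outside this interval, (G3) and (G5) follow from (G4). ∎

## IV. Stability of the Decoding Front

### A. Paths and loops

Assume that $G$ is good. From now on, paths with a dead interior node have weight zero, and all paths considered have length $O(\lambda^{19})$. Splitting paths into pieces and using (G5) gives:

- **(P1)** Paths with a given first edge, or a given last edge, have total weight at most $B$.

A path of nonzero weight with at least two interior nodes stays in $[-J,J]$. The set $E_J$ of edges whose variable lies in this interval has size at most $BNW$. Hence:

- **(P2)** All paths with at least two interior nodes have total weight at most $BNW$.

Let $L(e,f)$ be the weight of the path with two interior nodes that enters a variable along $e$ and leaves a check along $f$. It is zero if there is no such path. Then $L$ is supported on $E_J\times E_J$, and

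$$\|F'(X)-L\|\le D^2/n.$$

The entry $L^s(e,f)$ sums the weights of the corresponding paths with $2s$ interior nodes.

- **(P3)** For $s>T_1$, all entries of $L^s$ are at most $\alpha^{T_1/2}$.

To prove (P3), consider the last $2T_1+1$ edges of a path. They lie in a ball with at most 20 edges outside a spanning tree. Each of these edges is used at most once in any $g$ consecutive steps. Given its end edges, the walk is determined by its sequence of directed non-tree edges, so there are only $e^{O(\lambda^2)}$ possibilities. Each has weight at most $\alpha^{T_1}$, and (P1) bounds the earlier part.

A *loop* is a path longer than $10T$ whose ends project to nodes within distance $10T$ in $G^\circ$. Let $\Lambda$ be the total weight of loops.

**Lemma 3.** $\mathbb E[\mathbf 1_{\rm good}\Lambda]\le D^{O(T)}$.

*Proof.* By (P1), it suffices to count minimal loops, which contain no shorter loop. Let $p_0,\dots,p_m$ be one, and let $b$ be the base edge underlying $p_0p_1$. We measure distances between projections. The girth gives $m\ge g-10T$. By minimality, $p_i$ is at distance greater than $10T$ from $p_1$ for all $i\ge10T+2$.

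Remove $b$. Since $b$ lies on no short cycle, the set of deleted edges does not change. The path $p_1,\dots,p_m$ survives with the same factors, by the girth for $i\le10T+1$ and by the distance bound afterwards. A shortest route from $p_0$ to $p_m$ avoids $p_1$, so it survives too.

Apply the Mecke formula to $b$. For each remaining path, there are at most $D^{10T+1}$ choices of the base node $p_0$, each joined to $p_1$ at total rate at most $D/N$. By (P2), the expectation is at most $BW D^{10T+2}$. The case in which $G+b$ is good but $G$ is not contributes at most $N^{-10}\cdot ND\cdot BW$. ∎

### B. Rank-one approximation

Fix $s>T_1$ with $s=O(\lambda^{19})$. Let $\rho_{v,u}$ be the row that $L^s$ would have for an additional edge entering $(v,u)$, with all messages left unchanged. Let $\pi_u\propto e^{-u}$ be a probability distribution on $\{u\in\mathbb L:u\ge-2\lambda\}$. Define

$$\mu=\frac1N\sum_{v,u}\pi_u\rho_{v,u},\qquad p=L^T\mathbf 1_{\rm live},$$

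where $\mathbf 1_{\rm live}$ indicates edges with a live variable. The bound (P3) also holds for $\rho_{v,u}$, and (P1) gives

$$\|p\|\le B,\qquad\|\mu\|_1\le B,\qquad\|\mu\|\le B/N.\tag{4}$$

**Lemma 4.** *With $\|\cdot\|_F$ denoting the Frobenius norm,*

$$\mathbb E\big[\mathbf 1_{\rm good}\|L^{T+s}-p\mu^{\mathsf T}\|_F^2\big]\le\alpha^{T/2}\Big(1+\mathbb E\big[\mathbf 1_{\rm good}\|L^s\|_F^2\big]\Big).$$

*Proof.* Put $z_f=L^s(f,\cdot)-\mu$. The squared norm on the left is

$$\sum_{\gamma,\gamma'}w(\gamma)w(\gamma')\langle z_f,z_{f'}\rangle.\tag{5}$$

Here $\gamma,\gamma'$ are paths counted by $L^T$ with the same first edge, and their last edges $f,f'$ have live variables. Call the pair *near* if the paths agree except possibly in their last $10r$ edges, and *far* otherwise.

Each $\gamma$ has at most $D^{10r}$ near partners, each of weight at most $\alpha^T$. By (P1) and (4), near pairs contribute at most

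$$\alpha^TD^{10r}B\sum_{f\in E_J}\|z_f\|_2^2\le\tfrac12\alpha^{T/2}\big(1+\|L^s\|_F^2\big).$$

For far pairs, apply the Mecke formula to the base edge $b=(v,c,\sigma)$ underlying $f$. Removing $f$ leaves a *stem*, which consists of $\gamma'$ and a path ending at some $(c,u')$. There are $D^{O(T)}$ relevant stems for each $c$.

Suppose first that $G$ and $G+b$ are good and that $v$ is at distance greater than $g$ from $c$ in $G$. Then $(G+b)^\circ=G^\circ+b$, and the far pairs are exactly the extensions of stems in $G$. Their weight $w(\gamma)w(\gamma')$ is determined by $G$ and the stem, and does not depend on $(v,\sigma)$. This is because $b$ lies on $\gamma$ and is too distant to affect any side input of $\gamma'$.

Replace the inner product in (5) by

$$\langle\rho_{v,u'-\sigma}-\mu,\ z_{f'}\rangle,\tag{6}$$

computed in $G$. The stem has nonzero weight only if $u'\le2\lambda$. Every live position $u=u'-\sigma$ then has $\sigma\le4\lambda$, and its rate is proportional to $e^{-u}$. By the definition of $\mu$, the sum of (6) over all such $(v,\sigma)$, weighted by $\nu$, is **zero**. Three errors remain.

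*1) Nearby endpoints.* At most $D^{g+1}$ variables lie within distance $g$ of $c$. By (P1) and (P3), every inner product is at most $B\alpha^{T_1/2}$ in absolute value. These terms contribute at most $D^{O(T)}\alpha^{T_1/2}$, in both the true sum and its replacement.

*2) Exactly one of $G$ and $G+b$ is good.* Lemma 2, the Mecke formula and Cauchy–Schwarz bound the $\nu$-weighted probability of this event by $N^{-4+o(1)}$. Its contribution is at most $N^{-2}$.

*3) Changes in the rows.* By (P3), the error in an inner product is at most $2\alpha^{T_1/2}$ times the sum of the $\ell^1$ changes in its two arguments.

A path leaving $v$ or following $f'$ has the same factors in both graphs during its first $10T$ steps, by the girth. Afterwards its factors agree until it first comes within distance $3r$ of $v$ or $c$. Its continuations have total weight at most $B$ in either graph.

Each row therefore changes by at most $B\Psi(v,c)$ in $\ell^1$. Here $\Psi(v,c)$ is the total weight, computed in $G$, of paths longer than $10T$ with both ends within distance $5T$ of $\{v,c\}$.

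A path with both ends near the same one of these two nodes is a loop, and is counted for at most $ND^{O(T)}$ pairs $(v,c)$. Any other path is counted for at most $D^{O(T)}$ pairs. Thus (P2) gives

$$\frac1N\sum_{v,c}\Psi(v,c)\le D^{O(T)}(\Lambda+1).$$

Splitting paths at their first affected node in the same way, and applying (P1) backwards from that node, shows that $\mu$ changes by at most $D^{O(r)}/N$ in $\ell^1$. By Lemma 3, the third error is at most $D^{O(T)}\alpha^{T_1/2}$ in expectation.

The three errors sum to less than $\frac12\alpha^{T/2}$. ∎

By (4), $\|p\mu^{\mathsf T}\|_F^2\le BW$. Hence $Z_s=\mathbb E[\mathbf 1_{\rm good}\|L^s\|_F^2]$ satisfies

$$Z_{s+T}\le2\alpha^{T/2}(Z_s+1)+BW,\qquad Z_{T_1+1}\le N^2.$$

After $O(\lambda^4)$ steps, we have $Z_s\le BW$. One more application of Lemma 4 shows that there are a good graph $G$ and an exponent $s_*=O(\lambda^{19})$ for which

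$$L^{s_*}=p\mu^{\mathsf T}+\Xi,\qquad\|\Xi\|_F\le\alpha^{T/6}.$$

**We fix this graph for the rest of the paper.** We have $\|\Xi\|\le B$ and $\|\Xi^k\|\le|E_J|^{1/2}\alpha^{kT/6}$. The latter is at most $1/2$ for some $k=O(\lambda^4)$. Therefore

$$\|(I-\Xi)^{-1}\|\le e^{O(\lambda^{11})}.\tag{7}$$

### C. Invertibility of the linearized recursion

**Lemma 5.** *The operator $\mathcal A(z,\tau)=\big((I-L)z-\tau X,\ \mu\cdot z\big)$ on $\ell^\infty\times\mathbb C$ has an inverse of norm $e^{O(\lambda^{11})}$.*

*Proof.* Put $h=Y-SY$. Monotonicity in position gives $h\ge0$, and telescoping gives $\sum_eh_e\le ND$.

Let $\Omega_v$ and $\Omega_c$ be the symmetric matrices of variable and check factors, including those at dead nodes. Then $F'(X)=\Omega_v\Omega_c$. Taylor expansion and (G3) give, entrywise,

$$h=\Omega_c(SX-X)+O(B/W^2),\qquad SX-X=\Omega_vh+O(B/W^2).$$

Thus $h=L^{\mathsf T}h+O(B/W^2)$, and

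$$\Big|\sum_{e\in E_J}h_e\big((I-L)z\big)_e\Big|\le\frac{BN}W\|z\|.\tag{8}$$

Let $V(v,u)=\alpha\prod(1-Y_e)$, with the product over all edges at $(v,u)$. Then

$$V(v,u+1/W)-V(v,u)=\sum_{e\text{ at }(v,u)}X_eh_e+O(B/W^2).$$

Summing over $v$ and $|u|\le J$ and using (G4) yields

$$\sum_{e\in E_J}X_eh_e=(\alpha+o(1))N.\tag{9}$$

Suppose $\mathcal A(z,\tau)=(\zeta,a)$. Equations (8) and (9) give $|\tau|\le B\|\zeta\|+(B/W)\|z\|$. Also,

$$z=(I-\Xi)^{-1}\Big(pa+\sum_{t<s_*}L^t(\zeta+\tau X)\Big).$$

The bound (7) is $W^{o(1)}$, so these two relations imply

$$\|z\|+|\tau|\le e^{O(\lambda^{11})}(\|\zeta\|+|a|).$$

Finally, $\mathcal A$ is a finite-rank perturbation of the identity, so injectivity implies surjectivity. ∎

## V. Thresholds of Periodic Protographs

We allow one modification, which will absorb the rounding of $\epsilon N$ to an integer. Choose numbers $\kappa_v\in[0,N^{-1/2}]$. At each variable $(v,u)$, attach a new *weak check* at position $u$ by $\lceil e^{2\lambda}\rceil$ parallel edges, and multiply its outgoing probabilities $y_e$ by $\kappa_v$. A weak check with $\kappa_v=0$ has no effect. Write $\widetilde F_\beta$ for the resulting recursion with channel parameter $\beta$.

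A *chain of length $\ell$* keeps the $N\ell$ variables at $\ell$ consecutive positions and all checks adjacent to them. By (G1), it has at most $M(\ell+JW)$ ordinary checks.

**Theorem 3.** *Suppose $0<\epsilon'N\le M+\sum_v\kappa_v-1/n$. On every chain, the only vector $x$ with entries in $[0,1]$ and $x\le\widetilde F_{\epsilon'}(x)$ is zero.*

The proof occupies this section.

### A. An analytic curve of fixed points

Extend $X$ to the new edges by the value $V(v,u)$. When all $\kappa_v$ vanish, the Jacobian has zero columns for these edges, and its new rows have norm at most $D^2$. Extend $L$ by these rows. The extended operator $\mathcal A$ is block triangular, so Lemma 5 still holds.

Fix $K=e^{C_0\lambda^{11}}\ge\|\mathcal A^{-1}\|$, where $C_0\ge1$ is a constant, and put $\eta=K^{-2}$ and $a_*=K^{-4}$. Consider

$$\Phi(z,\tau)=\big(X+z-(1+\tau)\widetilde F_\alpha(X+z),\ \mu\cdot z\big).$$

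We have $\|\Phi(0,0)\|\le2\alpha^{r/3}$. On the complex ball of radius $\eta$, the product form of (1) gives $\|\Phi'-\mathcal A\|\le D^{O(1)}\eta$. For $|a|\le a_*$, the map

$$w\mapsto w-\mathcal A^{-1}\big(\Phi(w)-(0,a)\big)$$

is therefore a $\frac12$-contraction of this ball.

Its unique fixed point $(z(a),\tau(a))$ is holomorphic in $a$ and real for real $a$. Its derivative has norm at most $2K$, and its value at $a=0$ has norm at most $4K\alpha^{r/3}$. Writing $x(a)=X+z(a)$ and $\beta(a)=\alpha(1+\tau(a))$, we obtain

$$x(a)=\widetilde F_{\beta(a)}(x(a)).$$

**Lemma 6.** *There is a real $a_1\ne0$, with $|a_1|\le a_*/10$, such that $x(a_1)=Sx(0)$. Moreover, $\beta(a)-\beta(0)$ is uniformly negligible for $|a|\le a_*/10$.*

*Proof.* For $0\le j\le j_0=\lceil e^{2\lambda}\rceil$, the translate $S^jx(0)$ is a fixed point with parameter $\beta(0)$. By (G3), it is within $B/W$ of $X$. Put $a_j=\mu\cdot(S^jx(0)-X)$, so that $|a_j|\le B/W\le a_*/10$. Uniqueness gives

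$$x(a_j)=S^jx(0),\qquad\beta(a_j)=\beta(0).$$

The $a_j$ are distinct, because $x(0)$ is near $0$ on the far left and near $\alpha$ on the far right, and so cannot be periodic.

The function $\beta(a)-\beta(0)$ is bounded by 1 on $|a|\le a_*$. Divide it by $\prod_{j=1}^{j_0}(a-a_j)$ and apply the maximum principle. This bounds it by $(2/9)^{j_0}$ on $|a|\le a_*/10$. Since $j_0\ge\ln^2n$, the bound is negligible. ∎

The contraction controls only absolute errors, so we must check that these fixed points are probabilities.

**Lemma 7.** *For real $|a|\le a_*$, the entries of $x(a)$ lie in $[0,1]$. Uniformly in $a$:*

(a) *They tend to zero as the position tends to $-\infty$, and are negligible below $-3\lambda J$.*

(b) *Above position $3J$, all $y_e$ and all $\beta(a)-x_e(a)$ are negligible.*

*Proof.* Write $x=x(a)$. Clearly $x\le\alpha+\eta<1$. Let $\xi=\max(-x,0)$. We have $\widetilde F_\alpha(x+\xi)\ge0$, and the segment from $x$ to $x+\xi$ stays within $\eta$ of $X$. The mean value theorem gives

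$$\xi\le L\xi+D^{O(1)}\eta\|\xi\|.\tag{10}$$

Let $e$ be an ordinary edge with $\xi_e>0$. Then $X_e\le\eta$. If a step of $L$ from $e$ is not quiet, its middle edge $e'$ satisfies $1-Y_{e'}\ge D^{-2}$. Its variable factor is then $F(X)_e/(1-Y_{e'})\le2\eta D^2$.

On ordinary edges, (10) therefore remains true with only the quiet steps of $L$ retained. Iterating $r$ times and using (G5) bounds $\xi$ on these edges by $(\alpha^rD^4+D^{O(1)}\eta)\|\xi\|$. One more application of (10) covers the new edges and gives $\|\xi\|\le\|\xi\|/2$. Hence $\xi=0$.

Let $m_k$ be the supremum of $x_e$ over variable positions below $-kJ$. Then $m_1\le2\eta$. Every variable has at least three ordinary edges, so $m_{k+1}\le(Dm_k)^2$. Thus $D^2m_k\le(2\eta D^2)^{2^{k-1}}$, proving (a).

Above position $J$, we have $x_e\ge\alpha/2$. Every check has degree at least $e^{2\lambda}$, so checks above $2J$ send negligible $y_e$. This proves (b). ∎

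### B. Value of the channel parameter

**Lemma 8.** *The difference $N\beta(0)-M-\sum_v\kappa_v$ is negligible.*

*Proof.* Set $\kappa_c=1$ for ordinary checks, and $\kappa_c=\kappa_v$ for the weak checks of $v$. Along the curve from $a=0$ to $a=a_1$, define

$$U(a)=\beta(0)\sum_{v}\prod_{e\text{ at }v}(1-y_e)+\sum_c\kappa_c\prod_{e\text{ at }c}(1-x_e)+\sum_ex_ey_e.$$

The sums run over nodes with positions in $[-4\lambda J,4\lambda J]$ and over edges with both ends there. The number of terms is $n^{o(1)}$, and so are the derivatives $x_e'$ and $y_e'$.

By the fixed-point equations and Lemma 6, a variable term has derivative $-\sum_e x_ey_e'$, up to a negligible error. A check term has derivative $-\sum_e y_ex_e'$. These cancel the derivatives of the edge terms, except on edges crossing the boundary.

On each crossing edge, either $x_e$ or $y_e$ is negligible throughout the curve, by Lemma 7. Integration by parts shows that both $\int x_ey_e'\,da$ and $\int y_ex_e'\,da$ are negligible. Hence $U(a_1)-U(0)$ is negligible.

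On the other hand, $x(a_1)=Sx(0)$, so this difference telescopes. Up to negligible errors, one position at the right end contributes $N\beta(0)$, and one position at the left end contributes $M+\sum_v\kappa_v$. ∎

### C. Proof of Theorem 3

By Lemmas 6 and 8, $\beta(a)\ge\epsilon'+1/(2nN)$ between $0$ and $a_1$. Join all translates of this arc. This gives a continuous path $\hat x(t)$, $t\in\mathbb R$, of nonnegative fixed points with parameters $\hat\beta(t)\ge\epsilon'+1/(2nN)$. By Lemma 7, its entries on the chain exceed $\epsilon'$ for large $t$ and tend to zero as $t\to-\infty$.

Let $x\le\widetilde F_{\epsilon'}(x)$ on the chain, and extend $x$ by zero to the other edges. The set of $t$ with $x\le\hat x(t)$ is closed and contains all large $t$. For any $t$ in this set, on the edges of the chain,

$$x\le\widetilde F_{\epsilon'}(\hat x(t))=\frac{\epsilon'}{\hat\beta(t)}\,\hat x(t).$$

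Thus $x_e<\hat x_e(t)$ on each of the finitely many edges where $x_e>0$. The set is therefore also open, so it is all of $\mathbb R$. Letting $t\to-\infty$ gives $x=0$. ∎

## VI. Construction of Near-Capacity Protographs

### A. A cascade of chains

Fix $\epsilon$. A weak check with $\kappa=(1-\epsilon)^k$ is realized by an ordinary check with $k$ additional *private* variables, each attached by one edge. Their erasure probabilities never exceed $\epsilon$, so this check is at least as helpful as the weak check.

Label the private variables $1,\dots,k$. Suppose that the chain and the private variables with labels above $j$ have been recovered. Variable $j$ then has effective erasure probability at most

$$\epsilon_j=\epsilon\big(1-(1-\epsilon)^{j-1}\big).$$

We have $\epsilon_1=0$ and $\epsilon_j\in[\epsilon^2,\epsilon]$ for $j\ge2$. The identity

$$\sum_{j=1}^k\epsilon_j=k\epsilon-1+\kappa\tag{11}$$

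will show that these checks cause no loss of rate.

A *pool* is a set of $P$ variables with a common parameter $\epsilon'\in[\epsilon^2,\epsilon]$. To protect a pool, set $M=\lfloor\epsilon'N\rfloor$ and take the corresponding base graph from Section IV. Choose nonzero values $\kappa_v$ among the powers $(1-\epsilon)^k\le N^{-1/2}$ so that

$$\epsilon'N+1/n\le M+\sum_v\kappa_v\le\epsilon'N+2/n.\tag{12}$$

A greedy expansion, stopped at the first power below $1/n$, achieves this with $O(\sqrt N)$ nonzero terms and with $k=O(\ln n)$.

Arrange the pool in a chain of length $\lfloor P/N\rfloor$. Attach a degree-one check to each of the fewer than $N$ remaining variables. Realize the nonzero weak checks with new private variables. There are $O(P\ln n/\sqrt N)\le P/2$ of these.

Level zero is a single pool of $\lfloor n/2\rfloor$ variables with parameter $\epsilon$. For each $j\ge2$, the private variables labeled $j$ that are created at one level form a pool at the next level, with parameter $\epsilon_j$. Variables labeled 1 need no pool.

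Each level has at most half as many variables as the preceding one. The total number $n'$ therefore lies between $\lfloor n/2\rfloor$ and $n$, and there are $O(\ln^2n)$ pools. Finally, add one check joined to every variable by three edges. All variable degrees now lie between 3 and $O(D)=O(\ln^5n)$.

### B. Proof of Theorem 2

Density evolution decreases to a fixed point. Consider the pools level by level, and in decreasing order of $j$ within a level. Once the earlier pools are recovered, the fixed point restricted to the current chain satisfies $x\le\widetilde F_{\epsilon'}(x)$. By (12) and Theorem 3, it vanishes there.

The ordinary checks of that chain then send $y=1$, so its variables send zero erasure probability on their other edges as well. The leftover variables of the pool are recovered by their degree-one checks. Variables labeled 1 are recovered by their parent checks. Consequently, the final check receives no erasures and sends $y=1$ on all its edges. Every message erasure probability is therefore zero.

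It remains to count checks. By (12), a pool of size $P$ uses at most

$$\epsilon'P-\sum\kappa+2NJW$$

checks other than weak checks, where the sum is over its weak checks. Sum this bound over all pools, add the weak checks and the final check, and apply (11). This gives

$$m\le\epsilon\lfloor n/2\rfloor+\sum_{\rm weak}\big[(k\epsilon-1+\kappa)-\kappa+1\big]+O(NJW\ln^2n)=\epsilon n'+O(NJW\ln^2n).$$

Since $\ln(NJW\ln^2n)=(1+o(1))(\ln\ln n)^{19}$, the stated rate follows. All estimates are uniform for $\epsilon$ in a compact subset of $(0,1)$. ∎

### C. Block-error rate

Apply Theorem 2 with erasure probability $\epsilon+1/n$. The resulting protograph has threshold strictly above $\epsilon$, rate at least $1-\epsilon-n^{-1+o(1)}$, and no variable of degree less than three.

For any such protograph, [4, Thm. 1 and Secs. III–IV] gives deterministic lifts of logarithmic girth whose block-error rate on BEC$(\epsilon)$ is $O(\mathsf N\exp(-c_1\mathsf N^{c_2}))$. Here $\mathsf N$ is the blocklength, and $c_1,c_2>0$ depend on the protograph and the channel. Requiring a block-error guarantee therefore does not change the optimal exponent.

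## VII. Conclusion

The gap to capacity of the best unpunctured protograph with $n$ variable nodes is $n^{-1+o(1)}$ on every binary erasure channel. This answers the question of [4] for that channel, up to a subpolynomial factor.

The construction is asymptotic, and its constants are far beyond practical sizes. The base graph comes from a probabilistic argument, although the lifts are deterministic. For channels other than the BEC, only the lower bound is proved here. It remains open whether the exponent is the same on those channels, and whether the exact order on the BEC is $1/n$.

## References

[1] R. G. Gallager, *Low-Density Parity-Check Codes*. MIT Press, 1963.

[2] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.

[3] J. Thorpe, "Low-density parity-check (LDPC) codes constructed from protographs," IPN Progress Report 42-154, 2003.

[4] A. K. Pradhan, A. Thangaraj and A. Subramanian, "Construction of near-capacity protograph LDPC code sequences with block-error thresholds," arXiv:1510.06828, 2015.

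[5] M. Luby, M. Mitzenmacher, A. Shokrollahi and D. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

[6] S. Kudekar, T. Richardson and R. Urbanke, "Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] S. Kumar, A. J. Young, N. Macris and H. D. Pfister, "Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels," arXiv:1309.7543, 2013.

[8] K. Kasai, "Spatially coupled MacKay-Neal codes achieve capacity on BMS channels at fixed degrees," arXiv:2609.15526, 2026.

[9] S. Kudekar and R. Urbanke, "Degree scaling near capacity for uncoupled LDPC ensembles under belief propagation," arXiv:2612.39978, 2026.

[10] D. G. M. Mitchell, M. Lentmaier and D. J. Costello, Jr., "Spatially coupled LDPC codes constructed from protographs," arXiv:1407.5366, 2014.

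[11] C. Bordenave, M. Lelarge and L. Massoulié, "Nonbacktracking spectrum of random graphs: Community detection and nonregular Ramanujan graphs," *Ann. Probab.*, vol. 46, 2018.

[12] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[13] I. Sason and R. Urbanke, "Parity-check density versus performance of binary linear block codes over memoryless symmetric channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[15] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, "Moment inequalities for functions of independent random variables," *Ann. Probab.*, vol. 33, 2005.
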